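\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\let\f=\frac
\def\p{\partial}
\def\vep{\varepsilon}
\def\kpa{\kappa}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\sD{\mathsf D}

\title{Spectral stability of periodic capillary-gravity waves in the whole parameter range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the spectrally stable small-amplitude periodic capillary-gravity waves in finite depth. Sun and Wahl\'en did this, in terms of an index $C$, when the inverse square $\alpha$ of the Froude number is at most one. We remove the restriction on $\alpha$. Leaving aside the threshold $C=0$ and finitely many parameter values, a non-resonant wave is stable in exactly two situations: the dispersion relation is superadditive at its wave number and $C>0$, or a specific three-wave resonance coincides with a four-wave resonance. The main step is a set of sign inequalities for the four-wave coupling coefficient, which are proved without computer assistance.
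\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small periodic traveling waves on a two-dimensional irrotational layer of water, subject to gravity and surface tension. Take the depth and the wave speed as units and move with the wave. The elevation $\zeta$ and the surface potential $\varphi$ then satisfy
\begin{equation}\label{ww}
\left\{\begin{aligned}
\p_t\zeta&=\zeta_x+G[\zeta]\varphi,\\
\p_t\varphi&=\varphi_x-\f12\varphi_x^2+\f{(G[\zeta]\varphi+\varphi_x\zeta_x)^2}{2(1+\zeta_x^2)}-\alpha\zeta+\beta\p_x\Big(\f{\zeta_x}{\sqrt{1+\zeta_x^2}}\Big).
\end{aligned}\right.
\end{equation}
Here $G[\zeta]$ is the Dirichlet--Neumann operator, $\alpha>0$ is the inverse square of the Froude number and $\beta>0$ is the Weber number. Periodic steady solutions bifurcate from the positive roots of
\begin{equation}\label{disp}
\alpha+\beta\kpa^2=\kpa\coth\kpa .
\end{equation}
There is one root in the regions ${\rm I}=\{\alpha<1\}$ and ${\rm III}=\{\alpha=1,\ \beta<\f13\}$. There are two roots $\kpa_1<\kpa_2$ in a region ${\rm II}\subset\{\alpha>1\}$. We call $\kpa_1$ the \emph{smaller root}, and speak of the \emph{largest root} in all other cases.

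A triple $(\alpha,\beta,\kpa)$ is \emph{admissible} if $\kpa$ is a simple positive root of \eqref{disp} and no multiple $n\kpa$, $n\ge2$, is a root. Each admissible triple gives an analytic family of even periodic waves with amplitude $\vep$ and wave number $\kpa+\cO(\vep^2)$, see \cite{HTW,SW}. We call the triple \emph{stable} if, for all small $\vep$, the linearization of \eqref{ww} about the wave has purely imaginary spectrum on the whole line. We call it \emph{unstable} if this fails for all small $\vep\ne0$.

Set
\[
\tau=\tanh^2\kpa,\quad r_0=\f{\tanh\kpa}\kpa,\quad S=\f\kpa{\sinh2\kpa},\quad B=3\beta\kpa\coth\kpa,\quad e_*=\f12+S+\f{\tau B}3 .
\]
Sun and Wahl\'en \cite[Theorem 1.1]{SW} proved that a triple with $(\alpha,\beta)\in{\rm I}\cup{\rm III}$ is stable if $C>0$ and unstable if $C<0$. Their index can be written as (see Appendix \ref{app-index})
\begin{equation}\label{index}
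C=\f{\kpa^3\cosh^2\kpa}8\Big(\f{8r_0(e_*+S)^2}{e_*^2-\alpha}+\f{(3-\tau)^2}{\tau(1-B)}-\tau^2B-4+8\tau-8r_0\Big).
\end{equation}
To include region II we use the normalized frequency
\[
\omega(k)=\kpa^{-1}\sqrt{k\kpa\tanh(k\kpa)(\alpha+\beta\kpa^2k^2)},\qquad \omega(1)=1,\quad\omega'(1)=e_* .
\]
We say that the triple is \emph{superadditive} if
\begin{equation}\label{super}
\omega(k)+\omega(1-k)<1\qquad\text{for all }0<k<1 .
\end{equation}
This always holds in ${\rm I}\cup{\rm III}$. We denote by $\Sigma$ the set of triples for which $\omega''(1)<0$ and
\begin{equation}\label{double}
\omega(1+\xi)+\omega(1-\xi)=2,\qquad \omega(2-\xi)-\omega(1-\xi)=1\qquad\text{for some }\xi\in(0,1).
\end{equation}

The main theorem reads as follows.

\begin{thm}\label{main}
There is a finite set $\cE$ such that the following holds for every admissible triple.
\begin{enumerate}
\item If the triple is superadditive, it is stable when $C>0$ and unstable when $C<0$.
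\item If it belongs to $\Sigma$, it is stable.
\item If it is not superadditive and does not belong to $\Sigma\cup\cE$, it is unstable.
\end{enumerate}
At every point of $\cE$, the wave number is the smaller root, $\kpa<2.2$ and $\omega''(1)\ge0$.
\end{thm}

The set $\cE$ is given by explicit equations in Section \ref{sec-proof}. We do not decide stability on $\cE$ and, as in \cite{SW}, we do not treat superadditive triples with $C=0$. The set $\Sigma$ is not empty: it contains an arc $\beta=\f13-\f{19}{243}\kpa^2+\cO(\kpa^4)$ with $\kpa$ small.

The closest earlier work on region II is that of Hur and Yang \cite{HY}. They derive indices for the crossings of orders one and two, and observe that for $\kpa_2$ only order one can destabilize away from the origin. Their stability diagram is then obtained by evaluating the indices in floating-point arithmetic for $\kpa\le6$. It shows all waves with wave number $\kpa_1$ as unstable. By Theorem \ref{main}, the set $\Sigma$ is the only correction that this conclusion needs, up to finitely many points.

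The difficulty lies in reaching individual parameter values. Analyticity can show that a coupling coefficient is nonzero outside some curves, but it says nothing about the waves on those curves. Such curves do occur, since one of the relevant coefficients changes sign (Proposition \ref{sign}). We therefore prove inequalities which show that, where one instability disappears, another is present.

\subsection{On the conditions \eqref{super} and $C>0$}
In \cite{SW} the sign of $C$ is found analytically for small $\kpa$ and numerically elsewhere. The next statement holds for every wave number. It shows that the excluded threshold $C=0$ lies on a single graph.

\begin{prop}\label{band}
Fix $\kpa>0$, and let $\beta\in(0,\coth\kpa/\kpa)$ vary, with $\alpha$ given by \eqref{disp}. There are numbers $\beta_\pm(\kpa)$ in this interval such that \eqref{super} holds if and only if $\beta>\beta_-(\kpa)$. For these $\beta$, the index $C$ has the sign of $\beta_+(\kpa)-\beta$.
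\end{prop}

\subsection{Background}
For pure gravity waves, the Benjamin--Feir instability was proved in \cite{BM,NS}, and the full spectrum near the origin in finite depth was described in \cite{BMV}. Crossings away from the origin were studied in \cite{HY0,BCMV}. Yang \cite{Y} recently gave a computer-assisted proof that small gravity waves are unstable at every finite depth. That proof rests on the non-vanishing of a coefficient which depends on one parameter. Proposition \ref{sign}(4) below is the two-parameter counterpart.

With surface tension, the modulational criterion was predicted in \cite{DR,AS} and justified in \cite{HY,SW,HM}. The instability of sum triads goes back to Hasselmann \cite{Has}, and the use of Krein signatures for water waves to MacKay and Saffman \cite{MS}. For crossings in the Kawahara model, which is the long-wave limit relevant to $\Sigma$, see \cite{CDT}.

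\subsection{Strategy of the proof}
In Section \ref{sec-prel} we label the surface by fluid particles, as in \cite{BHL}, and reduce the eigenvalue problem to a scalar equation. This gives a short formula for the four-wave coefficient $\cA$. Sections \ref{sec-high} and \ref{sec-mod} show how $\cA$ governs the spectrum away from and near the origin, allowing for collisions of more than two eigenvalues. Section \ref{sec-sign} determines the sign of $\cA$. Section \ref{sec-zeros} counts the four-wave resonances by means of an integral representation of the phase speed. The results are combined in Section \ref{sec-proof}.

\medskip
\noindent\textbf{Notation.} We write
\begin{gather*}
m=1/\tau,\qquad s=m-1,\qquad b=1-B,\qquad r(k)=k\coth(k\kpa)\tanh\kpa,\\
f(k)=\omega(k)-k,\qquad F(\xi)=\omega(1+\xi)+\omega(1-\xi)-2 .
\end{gather*}
The function $\omega$ is even. The number $\kpa_*=1.36287\ldots$ is defined by $s=3/10$. Decimal constants in inequalities are rounded in the safe direction.

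\section{Spectral preliminaries}\label{sec-prel}

\subsection{The dispersion relation}
We have $\omega^2=k^2(1+\f{\tau B}3(k^2-1))/r(k)$, where $0<\tau B<3$. The function $r$ is increasing and convex in $k>0$, and strictly concave in $k^2$. Moreover $r(2)=1+\tau$, so that $f(2)$ has the sign of $B-1$, and
\begin{equation}\label{conc}
\f{dr}{d(k^2)}\Big|_{k=1}=\f12-S=\sum_{n\ge1}\f{\tau^n}{4n^2-1},\qquad m|r(k)-1|\ge\f{|k^2-1|}3\quad(0\le k\le2).
\end{equation}
Two differentiations of $\log\omega$ give
\begin{equation}\label{om2}
\omega''(1)=\tau B-\Big(\f12+\f{\tau B}3-S\Big)^2-\kpa^2(1-\tau),
\end{equation}
which has positive derivative in $B$.

\begin{lem}\label{displem}
\textnormal{(1)} If $\kpa$ is the largest root, then $B>1$, $\omega''(1)>0$, $f$ increases on $[1,\infty)$, and $F>0$ on $(0,1)$.

\textnormal{(2)} Let $\kpa$ be the smaller root, and put $k_\star=\kpa_2/\kpa_1$. Then $e_*<1<\sqrt\alpha$, and $f<0$ exactly on $(1,k_\star)$. On $(1,\infty)$, $f$ takes each negative value at most twice and each positive value once. Also $f'(k)<f'(l)$ whenever $1\le k<l$ and $l\ge k_\star$.

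\textnormal{(3)} If in addition $B>1$, then $f(k)+f(3-k)$ has at most one zero in $(1,k_\star]$, and $f(k)+f(n-k)>0$ there for $n\ge4$.
\end{lem}

\begin{proof}
Let $c=\omega/k$. We claim that $\omega''>0$ wherever $c'\ge0$. By scaling it suffices to consider $k=1$. Write $c^2=Q(k^2)$, so that $0\le Q'(1)=e_*-1<1$. Since $Qr$ is affine in $k^2$ and $r$ is strictly concave, \eqref{conc} gives $Q''>-Q'$ at $1$. Hence $\omega''=3Q'+2Q''-Q'^2>Q'(1-Q')\ge0$.

It follows that $c$ decreases up to some $k_c\ge0$ and then increases, and that $f$ is strictly convex on $[k_c,\infty)$. In case (1) we have $k_c<1$. Convexity gives $F(\xi)>0$ if $1-\xi\ge k_c$. Otherwise $f(1-\xi)\ge f(k_c)$ and $f(1+\xi)>f(2-k_c)$, with the same conclusion. In case (2) we have $1<k_c<k_\star$ and $f'<0$ on $[1,k_c]$, which gives the assertions.

In case (3), $k_\star<2$. A zero of $f(k)+f(3-k)$ satisfies $3-k\ge k_\star$, and the function is strictly decreasing on that range. Likewise $f(k)+f(n-k)\ge f(k)+f(4-k)\ge2f(2)>0$.
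\end{proof}

\subsection{A scalar eigenvalue problem}
Parametrize the steady surface as $(X(a),Y(a))$, where $a$ is the time of flight of a particle, and let $\mathsf v=(X'^2+Y'^2)^{1/2}$ be its speed. Choose units in which the period in $a$ is $2\pi$ and $\mathsf v^2$ has mean one. Then $u=\int_0^a\mathsf v^2$ is the boundary value of a conformal map of the fluid onto a strip of depth $H$. Up to $\cO(\vep^2)$, this depth, the gravity and the surface tension are
\[
H=\kpa,\qquad\mathsf g=(m-B/3)\tanh\kpa,\qquad\mathsf T=(B/3)\tanh\kpa .
\]
In the good unknown, the linearization of \eqref{ww} is \cite[Section 1]{SW}
\[
\zeta_t=(X'\zeta)_x+G\varphi,\qquad\varphi_t=X'\varphi_x-(\mathsf g+Y'')\zeta+\mathsf T\big((X'/\mathsf v)^3\zeta_x\big)_x .
\]
With $M=X'\zeta$ it becomes $M_t=M_a+\cK\varphi$, $\varphi_t=\varphi_a-\cP M$, where
\[
\cP=-\mathsf T\p_a\mathsf v^{-3}\p_a+\f{\mathsf g+Y''+\mathsf T(\mathsf v^{-3}X'')'}{X'},\qquad\cK^{-1}=\cJ\,\f{\coth H\sD}{\sD}\,\cJ^* .
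\]
Here $\cJ h=h\circ u$ and $\sD=-i\p$.

We use the following standard facts, see \cite[Section 2]{SW}. The spectrum is the union of the discrete spectra of the Bloch problems with real exponent $\xi$. These depend continuously on $(\xi,\vep)$ and are symmetric about the imaginary axis. At $\xi=\vep=0$, the eigenvalue zero has algebraic multiplicity four.

For $\xi\notin\mathbb Z$, the number $-i\mu$ is an eigenvalue exactly when
\[
\cM=\coth\kpa\,\big(\cP-(\sD+\mu)\cK^{-1}(\sD+\mu)\big)
\]
has a kernel. We refer to $\mu$ itself as the eigenvalue, so instability means that some $\mu$ is not real. Let $\cM_{nn'}$ be the matrix of $\cM$ in the basis $\exp(i(\xi+n)a)$. It is symmetric, and real for real $\mu$. With $k=\xi+n$, we show in Appendix \ref{app-exp} that $\cM_{nn'}=\cO(\vep^{|n-n'|})$ and
\begin{equation}\label{entries}
\cM_{nn}=D_n+\cO(\vep^2),\quad\cM_{n,n+1}=\vep W_n+\cO(\vep^3),\quad\cM_{-1,1}=-\tfrac12\vep^2\cB+\cO(\vep^4),
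\end{equation}
where
\begin{align}
D_n&=mr(k)k^{-2}\big(\omega(k)^2-(k+\mu)^2\big),\notag\\
W_n&=s+Bk(k+1)+2(k+\mu)(k+1+\mu)\coth\kpa\,\big(\coth k\kpa-\coth(k+1)\kpa\big).\label{Wn}
\end{align}
To write down $\cB$, put
\begin{gather*}
\nu=\xi+\mu,\quad\gamma=\nu/\xi,\quad r=r(\xi),\quad p=\gamma r,\quad e=1-p,\quad g=1-\gamma,\quad w=1-\nu,\\
\Gamma=\f{3s+B(5-\tau)}b,\qquad\varrho=\f{mr^2-\xi^2}{\xi^2-r^2},\qquad\Lambda=2(1-\nu^2)\varrho .
\end{gather*}
Then, with $D=D_0$, $W_+=W_0$ and $W_-=W_{-1}$,
\begin{align}
\cB&=s(6-2\tau B)/b-s\Gamma-B(\Gamma+5)(\xi^2-1)+\Lambda(\Gamma+4-4r),\label{cB}\\
D&=m(1-\gamma p)+\tfrac B3(\xi^2-1),\qquad W_\pm=s+B\xi(\xi\pm1)+2\varrho(\nu\pm1)(\nu\mp p).\label{DW}
\end{align}

\subsection{The four-wave coefficient}
Define
\[
\cA=\cB+2W_+W_-/D .
\]
At a zero $\xi\in(0,2)$ of $F$ we always evaluate $\cA$ at $\mu=f(1+\xi)$, so that $D_{\pm1}=0$. We denote by $\cA_0$ its value at $\xi=0$, $\gamma=e_*$. There $D=mr_0(\alpha-e_*^2)$, and with $N=s+2mp$,
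\begin{equation}\label{A0}
\tau\cA_0=\f{2(\tau N)^2}{\tau D}-\f{(3-\tau)^2}{\tau b}+\tau^2B+4-8\tau+8r_0=-\f{8C}{\kpa^3\cosh^2\kpa}.
\end{equation}

\begin{lem}\label{alg}
If $D_{\pm1}=0$, then
\begin{equation}\label{shell}
D=2\gamma-B(1+r),\qquad(B-\gamma^2)(r^2-\xi^2)=se^2 .
\end{equation}
Moreover, with $y=se/(p^2-\nu^2)$, $\eta=\nu^2y$ and $V=3m-1$,
\begin{equation}\label{euler}
\cA=\f{2V_+V_-}D-\f{VV_0}b+\cC,
\end{equation}
where
\begin{gather*}
V_\pm=N-\nu(\nu\mp p)\big(1-(1+p)y\big),\qquad V_0=V+(1+\tau)\big((3+p)\eta-\nu^2\big),\\
\cC=\cC_1+\big(4+(2r-\tau)(3+p)\big)\eta,\qquad\cC_1=4s-4+8mr+\tau(B+\nu^2)-2r\nu^2-4\nu\xi .
\end{gather*}
Formula \eqref{euler} also holds for $\cA_0$.
\end{lem}

\begin{proof}
The addition formula for $\coth$ gives
\begin{equation}\label{add}
\xi^{-1}(\xi\pm1)(r\pm\xi)D_{\pm1}=(r\pm\xi)(D+B\pm B\xi)-(1\pm\nu)^2+me^2 .
\end{equation}
The difference and the sum of the right-hand sides yield \eqref{shell}. Put $j=(3+p)\eta-\nu^2$. Then $\eta=-e(\varrho+m)$, and \eqref{shell} implies
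\[
B\xi^2=4\eta-j,\qquad\Lambda=B\xi^2-2m-j,\qquad V_\pm=W_\pm\pm\xi D .
\]
Hence $2W_+W_-/D=2V_+V_-/D+R$ and $\cB=-VV_0/b+\cC-R$, with $R=4r(2\eta-j)-2\xi^2D$. For $\xi=0$, \eqref{euler} is \eqref{A0}.
\end{proof}

\section{The crossings away from the origin}\label{sec-high}

\begin{prop}\label{krein}
Let $\mu_l$ be non-real eigenvalues for $(\xi_l,\vep_l)$, with $|\xi_l|\le\f12$ and $\vep_l\to0$. Then a subsequence of $(\xi_l,\mu_l)$ has a real limit $(\xi_0,\mu_0)$. Either this limit is $(0,0)$, or there are $k_1,k_2\notin\{0,1\}$ such that
\begin{equation}\label{opp}
k_1\in\xi_0+\mathbb Z,\qquad k_1+k_2\in\mathbb Z,\qquad f(k_1)=-f(k_2)=\mu_0 .
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume $\xi_l\ne0$. For an eigenfunction, $\langle M,\cM M\rangle$ is a real quadratic polynomial in $\mu$ with the roots $\mu_l$ and $\bar\mu_l$. Therefore
\[
|\mu_l|^2\langle M,\cK^{-1}M\rangle+\langle M,\cP M\rangle=\langle\sD M,\cK^{-1}\sD M\rangle\lesssim\|M\|_{H^{1/2}}^2 .
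\]
The bound is uniform in $\xi$ because $\cJ^*\sD=\sD\cJ^{-1}$. It gives first $\|M\|_{H^1}\lesssim\|M\|_{L^2}$, and then $|\mu_l|\lesssim1$.

Normalize $(M,\varphi)$ in $L^2$. Since $\cK\varphi=-i(\sD+\mu_l)M$, these eigenfunctions are bounded in $H^1$. A subsequence converges to an eigenfunction for $\vep=0$. The form $\operatorname{Im}\langle M,\varphi\rangle$ is conserved by the linear flow, so it vanishes on each term of the sequence, and hence on the limit. If $(\xi_0,\mu_0)\ne(0,0)$, this reads
\[
\sum_k\f{k+\mu_0}{k\tanh k\kpa}|M_k|^2=0 ,
\]
where the sum runs over modes $k\neq0$ with $k+\mu_0=\pm\omega(k)$. Both signs must occur, which is \eqref{opp}.
\end{proof}

Fix a real point $(\xi_0,\mu_0)$ with $\xi_0\notin\mathbb Z$, and call $n$ \emph{resonant} if $D_n=0$ there. The nearby eigenvalues are the zeros of $\det\cS$, where $\cS$ is the Schur complement of $\cM$ onto the finitely many resonant modes. This matrix is analytic, $\cS_{nn'}=\cO(\vep^{|n-n'|})$, and the first two formulas in \eqref{entries} hold for $\cS$. If $\pm1$ are resonant and $0$ is not, then $\cS_{-1,1}=-\f12\vep^2\cA+\cO(\vep^4)$. To first order,
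\[
D_n=d_n\big(\mu-\mu_0-v_n(\xi-\xi_0)\big),\qquad v_n=\operatorname{sgn}(k+\mu_0)\,\omega'(k)-1,
\]
and $d_n$ has the sign of $-(k+\mu_0)$.

\begin{prop}\label{triad}
If $\kpa$ is the largest root and $\omega(\xi)+\omega(1-\xi)=1$ for some $\xi\in(0,1)$, then the triple is unstable.
\end{prop}

\begin{proof}
Take $\mu_0=f(\xi)$. The modes $0$ and $-1$ are resonant, and $d_0d_{-1}<0$. The modes $1$ and $-2$ are not resonant, since $F(\xi)$ and $F(1-\xi)$ are positive. By \eqref{add},
\[
B\xi(1-\xi)\le\f{\xi(w^2-e^2)}{r-\xi}=\nu(w+e)\le2\nu w .
\]
The last term of \eqref{Wn} exceeds $4\nu w$ for $n=-1$, so $W_->0$. Put $\mu=\mu_0+\vep y$. The limit of $\det(\cS/\vep)$ is a nonzero polynomial in $y$ with the factor $d_0d_{-1}y^2-W_-^2$. Its non-real roots persist by Hurwitz's theorem.
\end{proof}

\begin{prop}\label{quartet}
Let $\kpa$ be the smaller root. Let $\xi_0\in(0,2)$ be a simple zero of $F$ at which $\cA\ne0$, and put $\mu_0=f(1+\xi_0)$. The triple is unstable in each of the following cases.
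\begin{enumerate}
\item None of the modes $\pm2,\pm3$ is resonant.
\item Exactly one of them, $n$, is resonant, and $v_{-\iota}<\min(v_\iota,v_n)$, where $\iota=\operatorname{sgn}n$.
\end{enumerate}
If $\xi_0>1$, one of these two cases always holds.
\end{prop}

\begin{proof}
We have $\mu_0=-f(1-\xi_0)<0$, $d_1d_{-1}<0$ and $v_1-v_{-1}=F'(\xi_0)\ne0$. Also $D>0$: for $\xi_0<1$ because $\omega(\xi_0)>\xi_0>\nu>0$, and for $\xi_0>1$ by \eqref{DW}. By Lemma \ref{displem}(2), there is at most one resonant mode $n\ge2$ and at most one resonant mode $n\le-2$.

If $\xi_0>1$, then $\omega(2-\xi_0)<1<2-\nu$ and $\omega(3-\xi_0)<1+\nu<3-\nu$, so $-2$ and $-3$ are not resonant. Moreover $v_{-1}<-1<v_n$ for resonant $n\ge1$. This proves the last assertion. In case (2) we may assume $n>0$, since the other case is symmetric.

Suppose first that $2$ is not resonant. Put $(\xi,\mu)=(\xi_0,\mu_0)+\vep^2(x,y)$. Then $\cS/\vep^2$ converges to a matrix with diagonal entries $d_n(y-v_nx-c_n)$, $c_n\in\mathbb R$, and with constant couplings between modes at distance two. It suffices to find a real $x$ for which its determinant has a non-real root $y$. If $\{-1,1\}$ is a separate block, choose $x$ such that its two diagonal entries vanish together. The roots are then non-real because $\cA\neq0$.

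Otherwise $\{-1,1,3\}$ is a tridiagonal block with nonzero couplings, and its equation has the form
\[
y-h(x)+\f{b_1(x)^2}{y-h_1(x)}+\f{b_2(x)^2}{y-h_2(x)}=0,\qquad h=v_{-1}x+c_{-1},\quad h_1<h_2,\quad b_1b_2\ne0 .
\]
Here $b_1,b_2$ are bounded, and $h_1-h\to\pm\infty$ as $x\to\pm\infty$. No root equals $h_1$. If all roots were real for all $x$, the number of roots below $h_1$ would therefore be constant. But there is such a root for large positive $x$, and there is none when $h\ge h_1$.

Suppose now that $2$ is resonant. Then $W_1>0$ by \eqref{Wn}, and $(v_1-v_{-1})(v_2-v_{-1})>0$. After scaling by $\vep$, the implicit function theorem gives a real point $(\xi_\vep,\mu_\vep)$ at distance $\cO(\vep)$ where
\[
\cS_{-1,-1}=0,\qquad\cS_{11}\cS_{22}=\cS_{12}^2,\qquad|\cS_{22}|\asymp|\vep| .
\]
Put $\mu=\mu_\vep+\vep^2y$, with $y$ in a compact subset of the upper half-plane. A resonant mode $n\le-4$ has a diagonal entry of size at least $c\vep^2$ and couplings $\cO(\vep^3)$. Eliminate this mode and the mode $2$, and divide by $\vep^2$. The limiting determinant is $d_{-1}d'y^2-\cA^2/4$, where $d'=d_1+d_2\lim\cS_{12}^2/\cS_{22}^2$ has the sign of $d_1$. It has a root in the upper half-plane.
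\end{proof}

\begin{prop}\label{screen}
Let $\kpa$ be the smaller root, and let $\xi_0$ satisfy \eqref{double} with $F'(\xi_0)>0$. Then, for small $\vep$, all eigenvalues with $(\xi,\mu)$ near $(\xi_0,f(1+\xi_0))$ are real.
\end{prop}

\begin{proof}
Since $f(2-\xi_0)=f(1-\xi_0)>0$, we have $k_\star<2-\xi_0$, and so $B>1$. By Lemma \ref{displem}, the resonant modes are $1,-1,-2$, and $v_{-1}<v_1<v_{-2}$. Also $W_{-2}>0$ and $d_{-1}d_{-2}>0$. In the variables $x=\xi-\xi_0$, $y=\mu-\mu_0$, the Taylor series of $\det\cS$ thus starts with a nonzero multiple of
\[
(y-v_1x)\big((y-v_{-1}x)(y-v_{-2}x)-c\vep^2\big),\qquad c>0 .
\]
For real $(x,\vep)\ne0$, the second factor is negative at $y=v_1x$. The cubic therefore has three distinct real roots. After scaling by $|(x,\vep)|$, they persist as real zeros of $\det\cS$, uniformly in the direction of $(x,\vep)$. By Rouch\'e's theorem there are no other zeros nearby.
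\end{proof}

\section{Modulational stability}\label{sec-mod}

Write $F(\xi)\sim F_0\xi^{2l+2}$ as $\xi\to0$, with $F_0\ne0$. For $l=0$, parts (1) and (2) below are the criterion of \cite{SW,HM}. We also need the degenerate cases, so we include a proof.

\begin{prop}\label{mod}
\textnormal{(1)} If $e_*^2\ne\alpha$ and $F_0\cA_0>0$, the triple is unstable.

\textnormal{(2)} If $e_*^2\ne\alpha$ and $\omega''(1)\cA_0<0$, all eigenvalues with $(\xi,\mu,\vep)$ small are real.

\textnormal{(3)} If $e_*^2=\alpha$ and $\omega''(1)\ne0$, the triple is unstable.
\end{prop}

\begin{proof}
The only part of $\cK^{-1}$ that is singular at $\xi=0$ is $\xi^{-1}\coth H\xi$ times the rank-one operator associated with $\exp(i\xi u)$. We have $(\sD+\mu)\exp(i\xi u)=\xi(u'+\gamma-1)\exp(i\xi u)$. Hence $\cM$ is analytic in $(\xi,\gamma,\vep)$ near $\xi=\vep=0$, for bounded $\gamma$.

By admissibility we can take the Schur complement $\cS$ onto the modes $0,\pm1$. It is invariant under $(n,\xi)\mapsto(-n,-\xi)$. At $\xi=0$ it annihilates $\sin a$, because the translation mode $Y'$ is odd and lies in the kernel of $\cM$. Use the normalized basis $i\sin a,\cos a,1$, and divide the first row and column by $\xi$. We obtain
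\[
\begin{pmatrix}\mathsf e&\mathsf o&\cO(\vep)\\ \mathsf o&\xi^2\mathsf e+\cO(\vep^2)&\vep\mathsf n\\ \cO(\vep)&\vep\mathsf n&D+\cO(\vep^2)\end{pmatrix},
\]
with real analytic entries. At $\vep=0$ we have $\xi^2\mathsf e\pm\xi\mathsf o=D_{\pm1}$. Therefore $\mathsf e\sim mF_0\xi^{2l}$ when $\vep=\mathsf o=0$. At $\xi=\vep=0$ we have $\mathsf o=2m(e_*-\gamma)$ and $\mathsf n=\sqrt2N$.

Let $e_*^2\ne\alpha$. Near $\gamma=e_*$ we eliminate the last mode, which changes $\mathsf e$ and $\mathsf o$ by $\cO(\vep^2)$. We then use $\mathsf o$ as a coordinate in place of $\gamma$. The equation becomes
\begin{equation}\label{bf}
\mathsf o^2=\mathsf e\big(\xi^2\mathsf e-\vep^2(\cA_0+o(1))\big),\qquad\mathsf e=mF_0\xi^{2l}+\cO(\xi^{2l+2}+\vep^2+|\mathsf o|).
\end{equation}
For (1), take $\xi=|\vep|^{2/(2l+1)}$ and $\mathsf o=\vep\xi^ly$. The limiting equation is $y^2=-mF_0\cA_0$, which has non-real roots.

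In case (2), the right-hand side of \eqref{bf} is positive and $\cO(\xi^2+\vep^2)$ for small real $\mathsf o$ and $\xi\ne0$. So there are two distinct real roots near $e_*$. Two more come from the simple zeros $\gamma=\pm\sqrt\alpha$ of $D$. These account for all four eigenvalues, and the case $\xi=0$ follows by continuity.

For (3), take $\xi=\vep$ and $\gamma=e_*+|\vep|^{2/3}y$. The determinant divided by $\vep^2$ tends to $-(\p_\gamma\mathsf o)^2(\p_\gamma D)y^3-\mathsf e\mathsf n^2$. Both coefficients are nonzero, so there are non-real roots.
\end{proof}

\section{The sign of the four-wave coefficient}\label{sec-sign}

If $B<1$, then $\kpa$ is the smaller root and $F(1)<0<F(2)$. Since $F'>0$ on $(1,2)$, $F$ has exactly one zero there. It corresponds to a resonance with a counter-propagating wave. We denote by $\cA_\dagger$ the value of $\cA$ at this zero.

\begin{prop}\label{sign}
\textnormal{(1)} Let $B>1$. If $e_*^2<\alpha$, then $\cA_0>0$. Moreover $\cA>0$ at every zero of $F$ in $(0,1)$.

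\textnormal{(2)} If $B<1$ and $\kpa\ge\kpa_*$, then $\cA_0<0$.

\textnormal{(3)} If $B<1$ and $\kpa\ge\kpa_*$, then $\cA<0$ at every zero of $F$ in $(0,1)$.

\textnormal{(4)} If $B<1$ and $\kpa\le\kpa_*$, then $\cA_\dagger>0$.

\textnormal{(5)} If $B<1$, $\kpa\ge2.2$ and $\omega''(1)\ge0$, then $\cA_\dagger<0$.
\end{prop}

At a zero of $F$ put $q=|1-\xi|$. Then $\kpa$ is the smaller root, so $q<w=\omega(q)<1$ and $0<\gamma<1$. Recall also that $D>0$.

\subsection{Proof of (1)}
We have $\eta\ge0$, $V_+=W_++\xi D>0$, $V_-\ge N-\nu(\nu+p)>0$ and $V_0\ge2(1-\nu^2)$. The coefficient of $\eta$ in $\cC$ is nonnegative. Since $r\ge\xi\ge\nu^2$,
\[
\cC_1\ge\tau(B-1)+\nu^2-3+\xi(8-2\nu^2-4\nu)\ge\tau(B-1)-3(1-\nu^2).
\]
As $\tau V\ge2$, formula \eqref{euler} and the inequality of the means give $\cA\ge4\sqrt{1-\nu^2}-3(1-\nu^2)>0$. \qed

\subsection{Proof of (2)}
Here $x=\tau-\f{10}{13}\in[0,\f3{13}]$, $r_0\le0.64354$ and $S\le0.1793$. The quantity $\tau D=1-\tau B/3-r_0e_*^2$ is concave in $B$. It is at least $0.70303$ at $B=0$, and nonnegative at $B=1$ by \eqref{conc}. Thus $\tau D\ge0.70303\,b$. Also $\tau N=2(1-\tau)+r_0(1+\f23\tau B)$. Using Taylor's formula for $(3-\tau)^2/\tau$ in \eqref{A0}, we find
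\begin{align*}
\tau b\cA_0\le{}&2.8449\big(1.10508+0.33003B-(2-0.43B)x\big)^2\\
&+b(2.9945-8x+B\tau^2)-(6.4692-14.21x+7x^2).
\end{align*}
The right-hand side is convex in $x$. It is at most $-0.0005-0.32B$ at $x=0$, and at most $3.28-3.56$ at $x=\f3{13}$. \qed

\subsection{Proof of (3)}
Put $\theta=1/\cosh\kpa<\f12$ and $E=B-\gamma^2$, which is positive by \eqref{shell}. From \eqref{conc} and \eqref{DW},
\begin{equation}\label{Dlow}
D\ge mr(1-\gamma^2)+m(1-r)b=m(b+rE).
\end{equation}

\textbf{Case 1: $\xi\le\f12$.} Then $\nu\le\f12$ and $r\le r(\f12)=(1+\theta)/2$. With $N_1=m(1+\theta+\theta^2)$ and $V=m(2+\theta^2)$, we have
\[
N\le(1-\tfrac67g)N_1,\qquad N_1\le\tfrac79V,\qquad2\tau N_1^2\le V^2 .
\]
Furthermore,
\begin{gather*}
V_+V_-\le N(N-2\nu^2)+2N(1+p)\eta,\qquad V_0\ge V-2\nu^2+(1+\tau)(3+p)\eta,\\
\cC_1\le3+12s-3\nu^2\le\tfrac67V(V-2\nu^2),\qquad4+(2r-\tau)(3+p)\le\tfrac{25}{48}V(1+\tau)(3+p).
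\end{gather*}
For the last line we used $8mr\le6+8s$ and $(1+\tau)V\ge4$. Insert these bounds in \eqref{euler}, together with $b/D\le\tau$ and $b\le g(2-g)$. This gives
\[
b\cA\le-\tfrac6{49}g^2V(V-2\nu^2)+\big(\tfrac79-\tfrac23g+\tfrac{25}{48}g(2-g)-1\big)V(1+\tau)(3+p)\eta<0 .
\]

\textbf{Case 2: $\xi\ge\f12$.} Then $\sigma=r-\xi=\theta\xi\sinh(q\kpa)/\sinh(\xi\kpa)\le\theta q$. Since $e^2\ge(1-\gamma^2)(1-r^2)$, \eqref{shell} gives $E\ge\f\theta{1+\theta}\f{1+r}{r+\xi}(b+E)$. Therefore
\begin{equation}\label{Elow}
E\ge\theta b,\qquad rE\ge\tfrac34\theta b .
\end{equation}
Equating the two formulas for $D$ yields
\[
\tfrac13\gamma^2(1-\xi^2)=g^2+s(1-\gamma p)+E\big(r+\tfrac13(2+\xi^2)\big),
\]
so that $g\le\f13$ and $E\le\f25\gamma^2q$.

Let $h=\coth\kpa\coth q\kpa=1+sr/\sigma\ge m$. Put
\[
A=hw=w+s+\nu y(p+\nu),\qquad A_+=(1+\nu)\coth\kpa\coth(1+\xi)\kpa=m+\nu-\nu y(p-\nu).
\]
Then $A_+\ge(1+\nu)(m+1)/2$, and
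\begin{align*}
0<V_-&=(2-w)A-w^2+\gamma\sigma h(1+w)\le(2-w+\tfrac32\theta)A-w^2,\\
V_0&=\tau AA_++(1+\tau)(A+A_+)-3-\nu^2\\
&\ge(1+\tau)(2-\tfrac w2)A-w^2\ge(1+\tau)(2-w)A .
\end{align*}
Hence $2\tau V_-\le(1+\f34\theta)V_0$. By \eqref{Dlow} and \eqref{Elow}, this implies $2V_-/D\le V_0/b$. Since $V_+\le N+\nu\gamma\sigma$, we obtain
\[
b\cA\le b\,\cC-V_0(2me-\nu\gamma\sigma).
\]

We estimate the two terms. The coefficient of $\eta$ in $\cC$ is at most $8+4\theta^2-e$. Also $2\eta\le A-w-s$ and $B-e\eta=\nu^2+B(1-\xi^2)\le\nu^2+2q$. Thus
\[
\cC\le(4+2\theta^2)A+8(sr+\sigma)-q(6-4\nu-2\nu^2)\le(4+8\theta+2\theta^2)A,
\]
and so $b\,\cC\le A(4b+9E)\le A\big(4(1-\gamma^2)+2\gamma^2q\big)$. On the other hand, $\sigma\le1-r$ and $(1+\nu)(2-\nu)\ge2$ give
\[
V_0(2me-\nu\gamma\sigma)\ge2(2+s)A\big(1-\gamma^2+\gamma q(1-\theta-g)\big).
\]
Using $1-\gamma^2\ge4\gamma qg$ and $g\le\f13$, we conclude that
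\[
-\f{b\cA}{A\gamma q}\ge2(2+s)(1-\theta)-2-(2-6s)g\ge\f4{1+\theta}-\f83>0.
\]
This proves (3). \qed

\subsection{Identities for the counter-propagating resonance}
Now let $\xi=1+q$. Then $1<r<\xi$, so $B<\gamma^2$ by \eqref{shell}. Put $Z=\xi^2-1$. From $q<w$ we get
\[
q\le u:=\f g{1+\gamma},\qquad Z\le\f{(3+\gamma)g}{(1+\gamma)^2}\le\f g\gamma .
\]
Define
\begin{gather*}
L=2\varrho w=w\coth\kpa\,\big(\coth q\kpa-\coth(2+q)\kpa\big),\qquad\phi=\f{\nu+p}{1+\nu},\\
\rho=\Big(\f{\nu\sinh\kpa}{\sinh\xi\kpa}\Big)^2\le\gamma^2,\qquad\Theta=(B+\gamma^2)(r-1)-\tfrac13\tau BZ .
\end{gather*}
Then $\Lambda=(1+\nu)L$, and
\[
W_-=s+B\xi q-(\nu+p)L,\qquad W_+=s+B\xi(1+\xi)+2s\rho/\phi .
\]
The two formulas for $D$ give
\begin{equation}\label{twoD}
D=2b-2g-B(r-1),\qquad(1+\tau)D=2b-g^2-\Theta .
\end{equation}
Since $\Gamma=3s+(1+\tau)BV/b$, it follows that
\begin{equation}\label{rem}
2W_+-\Gamma D=2s\Big(1+\f{2\rho}\phi-3\gamma\Big)+B\Big(2\xi(1+\xi)-4+3s(r-1)+\f Vb(g^2+\Theta)\Big).
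\end{equation}

\subsection{Proof of (4)}
Here $s\ge0.3$ and $\tau\le\f{10}{13}$.

\textbf{Step 1: Size of the resonance.} By concavity and \eqref{conc}, $r-1\le0.321Z$ and $m(r-1)\le0.42Z$. Hence
\begin{equation}\label{step1}
e\ge0.679g,\qquad\Theta\le0.507\tau\gamma g,\qquad D\ge g\big(m(1+\gamma)-0.42\gamma+B/3\big).
\end{equation}
By \eqref{twoD}, $2b\ge g(3.3+0.88\gamma+B/3)$. This gives in turn $g\le0.54$, $g\le0.54b$ and $2b\ge g(3.7+0.8B)$. Therefore
\[
q\le u\le\f b{2.7+1.8B}\le0.371b .
\]

\textbf{Step 2: $W_-<0$.} We have $w\le2-\omega(2)=2-2\sqrt{1-b/(m+1)}\le1.15b/(m+1)$. Since $w=\omega(q)$ and $r(q)\ge r_0>0.64$,
\[
L\ge0.8(m-B/3)-\tfrac12(m+1)w\ge0.8s+0.225+0.3B .
\]
Also $g\le2/(3.26+1.46s)$, by \eqref{twoD} and \eqref{step1}, so that $s(0.6-1.6g)>-0.11$. Using $\nu+p\ge2\gamma\ge0.92$, we find
\[
-W_->-0.11+0.92(0.225+0.3B)-0.51Bb>0 .
\]

\textbf{Step 3: A bound for $W_+/D$.} We claim that
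\begin{equation}\label{step3}
2\phi W_+/D\le\Gamma+\delta/b,\qquad\delta=B(1.8-1.3B).
\end{equation}
Since $\phi\le1-0.679g/(2-u)$, we have
\begin{gather*}
\phi+2\gamma^2-3\gamma\le-g(1.339-2g),\\
2\xi(1+\xi)\phi-4\le3.284u-0.716u^2\le g(1.642+0.8g).
\end{gather*}
Moreover $Z\le g(1+1.16g)$. Subtract $2(1-\phi)W_+$ from \eqref{rem} and use $g\le0.54b$. The result is
\begin{align*}
\f\tau g(2\phi W_+-\Gamma D)\le{}&-(1-\tau)(0.518+0.54B)\\
&+\tau B\Big(2.722+0.432b+1.26(1-\tau)(1+0.627b)+0.507\gamma\f{3-\tau}b\Big).
\end{align*}
This bound increases with $\tau$, while the lower bound for $\tau D/g$ in \eqref{step1} decreases. It is thus enough to take $\tau=\f{10}{13}$ and check that
\[
-0.155b+B(2.851b+0.615b^2+1.131\gamma)\le\delta\,(1.3+0.88\gamma+B/3).
\]
The difference of the two sides is at least
\[
0.155-(1.281-0.453\gamma)B+(2.991-1.144\gamma)B^2-1.049B^3 .
\]
This is affine in $\gamma$, and exceeds $0.02$ on $0\le B\le1$ for $\gamma=0.46$ and for $\gamma=1$. The claim follows.

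\textbf{Step 4: A bound for $\Lambda$.} Regard $L$ as a function of $(\kpa,B,q)$ through $w=\omega(q)$:
\[
\f Ls=\f{\sinh^22\kpa}{2\sinh(2+q)\kpa}\Big(\f{2q\coth\kpa}{\sinh2q\kpa}\Big)^{1/2}\Big(1-\f{\tau B}3(1-q^2)\Big)^{1/2}.
\]
Let $\psi(x)=x\coth x-1$. This function increases, and $\psi(x)/x^2$ decreases. By \eqref{conc} and $q\le0.371$,
\[
\kpa\p_\kpa\log\f Ls\ge2\psi(2\kpa)-\psi((2+q)\kpa)-\tfrac12\psi(2q\kpa)+\f12-S-\f{2S\tau}{3-\tau}\ge0 .
\]
We may therefore estimate $L/s$ at $\kpa_*$, where $L\le m\sqrt{r_0}\,(1-0.11B)\exp(-q\kpa_*)$. Thus
\[
0.3\Lambda/s\le K_*(1-q/2)\exp(-1.36q),\qquad K_*=2.086-0.229B .
\]
On $[0,0.371]$ we have $(1-q/2)\exp(-1.36q)\le1-1.36q$ and $q\exp(-1.36q)\le0.0415+0.555q$.

\textbf{Step 5: Conclusion.} By Step 2, we may insert \eqref{step3} in the definition of $\cA$. As $1/\phi\ge1+\f23q$, this gives
\[
b\cA\ge s(6-2\tau B+\delta)+\tfrac23sq(b\Gamma+\delta)-Bq\big(b\Gamma-\delta+5b(2+q)\big)-\Lambda\big(\delta+4b(r-1)\big).
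\]
Multiply by $0.3/s$. Each of the first three terms is then smallest at $s=0.3$, where $b\Gamma$ equals $\Gamma_*=0.9+\f{55}{13}B$. By Step 4, $0.3b\cA/s\ge P_0-qP_1$, where
\begin{align*}
P_0&=1.8-\tfrac6{13}B+0.3\delta-K_*(\delta+0.107b)\ge1.57-3.43B+2.7B^2-0.3B^3,\\
P_1&=B(\Gamma_*-\delta+10b+1.855b^2)-0.2(\Gamma_*+\delta)+K_*(1.426b-1.36\delta)\\
&\le2.8+3.15B-6.44B^2+2.76B^3\le3.3 .
\end{align*}
Finally, by Step 1 and $B^3\ge B^2-B/4$,
\[
(3+2B)(P_0-3.3q)\ge1.04-3.48B+1.24B^2+3.9B^3\ge1.04-4.455B+5.14B^2>0 .
\]
This proves (4). \qed

\subsection{Proof of (5)}
Here $s\le0.0504$, $\tau\ge0.952$, $s/r_0=2mS\le0.114$ and $m(1-2S)\ge0.936$. Since $\kpa^2(1-\tau)\ge4.29S$, formula \eqref{om2} gives
\[
2.62S\le\tau B-(\tfrac12+\tfrac13\tau B)^2\le0.578(B-0.4).
\]
Consequently $b<0.6$ and $s\le0.177Br_0$. From $\gamma^2>B$ we get $w\le g\le0.613b$ and $q\le u\le0.376b$. With $\Delta=b(2W_+/D-\Gamma)$, we have
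\begin{equation}\label{deep}
b\cA=s(6-2\tau B)+b\Gamma(Le-Bq)-5bBZ-4b\Lambda(r-1)+(s+B\xi q)\Delta-(\nu+p)L\Delta .
\end{equation}
We bound $\Delta$ from both sides by means of \eqref{rem}. Since
\[
\f{1+\gamma}{2\xi}\le\f{1+\nu}{\xi+r}\le\f{1+\gamma}2,\qquad\f{\sinh^2\kpa}{\sinh^2\xi\kpa}\ge1-\f{2q}{r_0},
\]
the first bracket in \eqref{rem} lies between $-4q/r_0$ and $g^2$.

For the upper bound, use $\Theta\le1.37\gamma^2q$ and $D\ge g+\gamma w+\f23Bq$. The latter gives $g/D\le1$, $q/D\le0.396$ and $\gamma^2q/D\le0.307$. Hence $\Delta\le B(0.91+4.1b)$, so that
\[
\Delta\le1.54,\qquad\xi\Delta\le0.91+4.1b .
\]

For the lower bound, convexity gives $r-1\ge(1-2S)q$, and so $m\Theta\ge1.13Bq$. As $V\ge2m$,
\[
D\Delta\ge B\big(2mg^2+q(2.26+2.32b)\big).
\]
By \eqref{conc}, $D\le m(1-\gamma^2)\le2mw(\nu+p)$. Also $qL\ge mw(r(q)-q)$ and $g\ge e$. Therefore
\[
(\nu+p)L\Delta\ge B(2-0.752b)Le+B(1.13+1.16b)(r(q)-q).
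\]

It remains to control $Le$. We have $b\Gamma-B(2-0.752b)\le B(2.21+1.15b)$. Moreover $e-w=s\nu/(m+\coth\kpa\coth q\kpa)$, which gives
\[
Le\le\big(m-\tfrac B3(1-q^2)\big)q+sw\le(0.74+0.32b)q+sw .
\]
Inserting all this in \eqref{deep}, we obtain
\[
b\cA\le s(5.64+3.26b)-1.45Bq-B(1.13+1.16b)(r(q)-q).
\]
The first term is at most $B(1+0.58b)r_0$. Since $r(q)\ge\max(r_0,q)$ and $b<0.6$, the sum is negative. \qed

\section{Counting the four-wave resonances}\label{sec-zeros}

Let $\Phi(z)=F(\sqrt z)/z$ for $0\le z\le1$. Then $\Phi(0)=\omega''(1)$ and $\Phi(1)=f(2)$.

\begin{lem}\label{zeros}
Let $z\in[0,1)$ be a zero of $\Phi$.
\begin{enumerate}
\item If $\kpa\le2.22$ and $B\le1$, then $\Phi'(z)<0$.
\item If $\kpa\le\kpa_*$, $\omega''(1)\le0$ and $z>0$, then $\Phi'(z)>0$.
\end{enumerate}
In particular, in each case there is at most one such zero.
\end{lem}

\begin{proof}
We use the classical device of integrating against a density with one change of sign, see \cite{Kar}.

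\textbf{Step 1: An integral representation.} Put $\lambda_1=(\pi/2\kpa)^2$ and $\lambda_2=3/(\tau B)-1$. In case (1), $\lambda_1>\f12$ and $\lambda_2>2$. In case (2), $\lambda_1>1$, and again $\lambda_2>2$ because $\tau B/3<\f12-S<\f13$.

As a function of $k^2$, $r$ maps the upper half-plane to itself and is positive on $(-\lambda_1,\infty)$. The phase speed is $c=(\f{\tau B}3(k^2+\lambda_2)/r)^{1/2}$. At $k^2=-\lambda+i0$, its argument is $0$ or $-\f\pi2$ if $\lambda<\lambda_2$, and $0$ or $\f\pi2$ if $\lambda>\lambda_2$. Its singularities on the cut are integrable, and $c=\cO(|k|^{1/2})$ on a sequence of large circles. Cauchy's formula for $(c-1)/(k^2-1)$ therefore gives
\[
f(k)=k(k^2-1)\int\f{\sigma(\lambda)\,d\lambda}{\lambda+k^2},\qquad(\lambda-\lambda_2)\sigma(\lambda)\ge0,
\]
where $\sigma\not\equiv0$ is supported in $\lambda\ge\min(\lambda_1,\lambda_2)$. With $x=1-z$, it follows that
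\[
\Phi(z)=2\int K(z,\lambda)\sigma(\lambda)\,d\lambda,\qquad K=\f{3\lambda-x}Q>0,\qquad Q=(\lambda-x)^2+4\lambda .
\]

Take $i=1$, $c_1=7$ in case (1), and $i=0$, $c_0=5$ in case (2). Define
\[
R_i(\lambda)=-\f1K\Big(\p_zK+c_i\,\f{K(i,\lambda)-K-(i-z)\p_zK}{(i-z)^2}\Big).
\]
We show below that $R_i(\lambda_2)-R_i(\lambda)$ has the sign of $\lambda-\lambda_2$ on the support of $\sigma$. Integrating against $K\sigma$ and using $\Phi(z)=0$ then gives
\[
\Big(1-\f{c_i}{i-z}\Big)\Phi'(z)+\f{c_i\Phi(i)}{(i-z)^2}>0 .
\]
Since $\Phi(i)\le0$, this proves the lemma.

\textbf{Step 2: $R_i$ decreases on $[2,\infty)$.} A computation gives
\[
R_1=\f{U_1}{(\lambda+4)(3\lambda-x)Q},\qquad R_0=\f{\lambda U_0+6x^2}{(\lambda+1)^2(3\lambda-x)Q},
\]
where $U_i=5\lambda^3-a_2\lambda^2+a_1\lambda-a_0$ and
\[
(a_2,a_1,a_0)=\begin{cases}(33+6x,\ 124+46x+x^2,\ 56x+17x^2),&i=1,\\(29+6x,\ 122+38x+x^2,\ 24+76x+13x^2),&i=0.\end{cases}
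\]
Let $\lambda\ge2$. Then $U_i>0$, since $a_1-a_2^2/20>a_0/2$. For both functions $(\lambda+4)(3\lambda-x)Q$ and $(\lambda+1)^2(3\lambda-x)Q/\lambda$, the quantity $\lambda\p_\lambda\log$ is at least $3+\f{\lambda-4}{\lambda+4}$. So it suffices to show that $\lambda U_i'/U_i$ is smaller than this, that is,
\[
\lambda^2\big(5\lambda^2-(20+2a_2)\lambda+3a_1\big)+4(a_1-a_0)\lambda-8a_0>0 .
\]
For $i=1$, the bracket has negative discriminant and $a_1>2a_0$. For $i=0$, the bracket is at least $61$ everywhere and at least $177$ on $[2,3]$, while the remaining terms are at least $192\lambda-904$. The inequality holds in both cases.

\textbf{Step 3: $R_i>R_i(2)$ to the left of $2$.} The numerators at $\lambda=2$ are $156+12x-15x^2$ and $288-48x-16x^2$, and $9\le Q\le12$ there. Hence $\f14<R_i(2)<\f35$. Let $T_i$ be $R_i(2)$ times the denominator of $R_i$, minus its numerator.

Expand $T_1$ in powers of $\lambda-\f12$. The coefficients of degree $2,3,4$ are positive. The constant term is negative, because
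\[
U_1(\tfrac12)=54.375-34.5x-16.5x^2>\tfrac35\cdot10.125(1.5-x).
\]
Expand $T_0$ in powers of $\lambda-1$. The coefficients of degree $3,4,5$ are positive. Those of degree $0$ and $1$ are negative, because
\[
74-44x-6x^2\ge\tfrac35\cdot20(3-x),\qquad153-18x-11x^2>\tfrac35\cdot192 .
\]
By Descartes' rule, $\lambda=2$ is the only zero of $T_i$ to the right of the expansion point. So $T_1<0$ on $[\f12,2)$ and $T_0<0$ on $[1,2)$, as required.
\end{proof}

The equation $f(1+j)=0$ is equivalent to $\tau B/3=v$, where $v=\tau/3$ for $j=1$ and $v=\tau/(3+\tau)$ for $j=2$. Let $\Xi_j(\kpa)$ be the corresponding value of $\omega''(1)$.

\begin{lem}\label{Xi}
On $[\kpa_*,\infty)$, the function $\Xi_1$ is positive and $\Xi_2$ has at most one zero.
\end{lem}

\begin{proof}
Put $t=\tanh\kpa$ and $u=\f12+v-S$. By \eqref{om2},
\[
\f{\Xi_j'}{2(1-\tau)}=t\Big(\kpa^2+(3-2u)\f{dv}{d\tau}\Big)-\kpa-\f u{2t}(2\kpa\coth2\kpa-1).
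\]
This is at least $a(\kpa^2+a')-\kpa-a''(2.02\kpa-1)>0$, with
\[
(a,a',a'')=\begin{cases}(0.877,\,0.57,\,0.368),&j=1,\ \kpa_*\le\kpa\le\pi/2,\\(0.917,\,0.44,\,0.455),&j=1,\ \kpa\ge\pi/2,\\(0.917,\,0.28,\,0.409),&j=2,\ \kpa\ge\pi/2.\end{cases}
\]
Finally, $\Xi_1(\kpa_*)>0.007$, and $\Xi_2\le0.657-0.275-0.391<0$ on $[\kpa_*,\pi/2]$.
\end{proof}

\section{Proof of the main results}\label{sec-proof}

\subsection{The exceptional set}
We use $(\kpa,B)$ as coordinates. Let $\cE_1$ be the set where $\omega''(1)=0$ and \eqref{double} holds. Let
\[
\mathcal U=\{\kpa<2.22,\ B<1,\ \omega''(1)>0\}.
\]
By Lemma \ref{zeros}(1), $F$ has exactly one zero $\xi\in(0,1)$ on $\mathcal U$, and this zero depends analytically on $(\kpa,B)$. Put $\Psi_j=f(1+j+\xi)-f(1+\xi)$, and define
\[
\cE_2=\{(\kpa,B)\in\mathcal U:\ \Psi_1\Psi_2=0,\ \cA_\dagger=0\},\qquad\cE=\cE_1\cup\cE_2 .
\]

\begin{lem}\label{finite}
The set $\cE$ is finite. Moreover $\kpa<\kpa_*$ on $\cE_1$, and $\kpa_*<\kpa<2.2$ on $\cE_2$.
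\end{lem}

\begin{proof}
On $\cE_1$ we have $1+\xi<k_\star<2-\xi$, so $B>1$ and $\xi<\f12$. The bounds on $\kpa$ then follow from \eqref{om2}, Lemma \ref{Xi} and Proposition \ref{sign}(4),(5). Both sets are definable in the real exponential field, which is o-minimal \cite{Wil}. So each of them is either finite or contains an arc.

Suppose that $\cE_1$ contains an arc. This arc lies on the analytic graph $\{\omega''(1)=0\}$. Take a maximal open interval of $\kpa$ over which the graph lies in $\cE_1$, and let $\xi_e$ be a limit value of $\xi$ at its right end. If $\xi_e>0$, then it is the only zero of $F$ in $(0,1)$ and it is simple, by Lemma \ref{zeros}(2). Thus \eqref{double} continues analytically past the end, contrary to maximality. If $\xi_e=0$, then $\Phi(0)=\Phi'(0)=0$ and $f(2)=0$ at the end. This contradicts Lemma \ref{zeros}(1).

For $\cE_2$, we first show that $\p_B\Psi_j>0$ where $\Psi_j=0$. We have
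\[
\p_B\omega(k)=\f{\tau(k^2-1)\,\omega(k)}{6+2\tau B(k^2-1)},
\]
which increases for $k\ge1$. At the zero of $F$ we have $\tau B<1$ and $\nu\ge\sqrt{1+\xi}-1>\xi/3$. Hence
\[
\f{(1+\nu)(2+\xi)}{(1-\nu)(2-\xi)}>\f{3+2\xi+\xi^2}{3-2\xi+\xi^2}\ge\f{3+\tau B\xi(2+\xi)}{3-\tau B\xi(2-\xi)},
\]
which says that $\p_BF>0$. As $F'(\xi)<0$, the zero $\xi$ increases with $B$. Finally, $f'(1+j+\xi)>0>f'(1+\xi)$ when $\Psi_j=0$. This proves the claim.

Each component of $\{\Psi_j=0\}$ is therefore an analytic graph over an open interval of $\kpa$. If $\cE_2$ contains an arc, then $\cA_\dagger$ vanishes on a whole component. That component lies in $\kpa_*<\kpa<2.2$, so at each of its two ends it has a limit point with $B=1$ or $\omega''(1)=0$.

If $B=1$ there, then $f(1+j+\xi)\le0$ forces $\xi\to0$. Hence $\omega''(1)=0$, contrary to $\Xi_1>0$. If $B<1$ and $\omega''(1)=0$ there, then $\xi\to0$ by Lemma \ref{zeros}(1), and so $f(1+j)=0$. Thus both ends are zeros of $\Xi_j$, which contradicts Lemma \ref{Xi}.
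\end{proof}

\subsection{Proof of Theorem \ref{main}}
A superadditive triple has $f(\f12)<0$, so $\kpa$ is the largest root. On $\Sigma$, $\kpa$ is the smaller root and $B>1$. We distinguish three cases.

\textbf{Case 1: $\kpa$ is the largest root.} Let $\chi(k)=\omega(k)+\omega(1-k)-1$. Then
\begin{equation}\label{chi}
\chi(k)=(\sqrt\alpha-e_*)k+\tfrac12\omega''(1)k^2+\cO(k^3),\qquad\omega''(1)>0 .
\end{equation}
If $\chi$ vanishes somewhere in $(0,1)$, the triple is unstable by Proposition \ref{triad}. If $\chi>0$ on $(0,1)$, then $e_*^2\le\alpha$, and it is unstable by Propositions \ref{sign}(1) and \ref{mod}(1),(3).

If $\chi<0$ on $(0,1)$, then $e_*^2>\alpha$. By \eqref{A0} and Proposition \ref{mod}, the triple is unstable when $C<0$, and there are no non-real eigenvalues near the origin when $C>0$. It remains to exclude \eqref{opp}. We may assume $f(k_1)\le0$, so that $0<k_1<1$. The integer $k_1+k_2=\omega(k_1)+\omega(k_2)$ is positive, and it is not $1$ by \eqref{super}. Hence $f(k_1)+f(k_2)\ge F(1-k_1)>0$, a contradiction. Proposition \ref{krein} now gives stability when $C>0$.

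\textbf{Case 2: $\kpa$ is the smaller root and $B>1$.} Here $\cA_0>0$. If $F>0$ near $0$, the triple is unstable by Proposition \ref{mod}(1). Otherwise $\omega''(1)\le0$, so $\kpa<\kpa_*$ by Lemma \ref{Xi}. Since $F(1)>0$, Lemma \ref{zeros}(2) shows that $F$ has exactly one zero $\xi$ in $(0,1)$, and that $F'(\xi)>0$. At this zero $\cA>0$.

By Lemma \ref{displem}, the only mode with $|n|\ge2$ that can be resonant is $-2$. It is resonant exactly when \eqref{double} holds. If it is not, the triple is unstable by Proposition \ref{quartet}. If it is, the triple lies in $\Sigma\cup\cE_1$.

On $\Sigma$, consider a solution of \eqref{opp} with $f(k_1)\le0$. Then $1<k_1\le k_\star$, and $k_1+k_2=\omega(k_1)+\omega(k_2)\ge2$. By Lemma \ref{displem}(3) and the uniqueness of $\xi$, we have $k_1+k_2\in\{2,3\}$ and $k_1=1+\xi$. Up to complex conjugation and an integer shift of the Bloch exponent, this is the crossing of Proposition \ref{screen}. Together with Propositions \ref{krein} and \ref{mod}(2), that proposition gives stability.

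\textbf{Case 3: $B<1$.} By Proposition \ref{quartet}, the triple is unstable unless $\cA_\dagger=0$. Assume that $\cA_\dagger=0$. Then $\kpa>\kpa_*$ and $\cA_0<0$, by Proposition \ref{sign}(4),(2). If $F<0$ near $0$, Proposition \ref{mod}(1) gives instability.

Otherwise $\omega''(1)\ge0$. Then $\kpa<2.2$ by Proposition \ref{sign}(5), and $\omega''(1)>0$ by Lemma \ref{zeros}(1). So the triple lies in $\mathcal U$, and $\cA<0$ at the zero $\xi\in(0,1)$ by Proposition \ref{sign}(3). Outside $\cE_2$, the modes $2$ and $3$ are not resonant. The mode $-2$ is not resonant either, since $f(2-\xi)<0<f(1-\xi)$. If $-3$ is resonant, then $v_1<v_{-1}$ because $F'(\xi)<0$, and $v_1<v_{-3}$ by Lemma \ref{displem}(2). Proposition \ref{quartet} therefore gives instability. Together with Lemma \ref{finite}, this proves the theorem. \qed

\medskip
To see that $\Sigma\ne\emptyset$, put $\beta=\f13-\f a{45}\kpa^2$. Then
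\[
90\kpa^{-4}f(k)=k(k^2-1)(k^2+1-a)+\cO(\kpa^2).
\]
In the limit $\kpa\to0$, \eqref{double} becomes $3a=10+5\xi^2=15-15\xi+5\xi^2$. This system has the nondegenerate solution $\xi=\f13$, $a=\f{95}{27}$, at which $f''(1)<0$. The implicit function theorem gives the arc stated in the introduction.

\subsection{Proof of Proposition \ref{band}}
For $0<k<1$, $\omega(k)$ decreases with $B$. Condition \eqref{super} fails for $B\le1$, holds for $\alpha\le1$, and is open by \eqref{chi}. This gives $\beta_-$.

Put $x=\tau(B-1)<3-\tau$. Then $r_0(e_*^2-\alpha)=r_0e_*^2+e_*-\f32-S$ is a quadratic polynomial in $x$ with roots $x_-<x_+$, and \eqref{super} implies $x>x_+$. The bracket in \eqref{index} equals
\[
I=\f{R_+}{x-x_+}-\f{R_-}{x-x_-}-P,\qquad P=\f{(3-\tau)^2}x+\tau x+\tau^2+4-8\tau,
\]
with $R_+>0$ and $R_-\ge0$. The quadratic polynomial is negative at $e_*=1$, by the concavity of $r$. So \eqref{conc} and Jensen's inequality give
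\[
x_+\ge3\big(\tfrac12-S\big)-\tau\ge\sum_{n=2}^7\f{3\tau^n}{4n^2-1}\ge0.4\tau^4 .
\]
By the inequality of the means,
\[
\p_x\big((x-x_+)P\big)=x_+\Big(\f{(3-\tau)^2}{x^2}-\tau\Big)+2\tau x+\tau^2+4-8\tau\ge4.1\tau^2-8\tau+4>0 .
\]
Thus $(x-x_+)I$ decreases strictly from the value $R_+>0$. At $x=3-\tau$ we have
\[
I=\f{12(1-\tau)(1+S)}{(\f32+S)^2}+6\tau-7\le\f{2\tau-5}3<0 .
\]
Hence $I$ changes sign exactly once, which gives $\beta_+$. \qed

\appendix

\section{Wave profiles and expansion of $\cM$}\label{app-exp}

The coefficient of $\vep^l$ in the wave contains only harmonics of order at most $l$ and of the parity of $l$. This follows by induction from admissibility, and it gives the orders of the entries $\cM_{nn'}$ and of the remainders in \eqref{entries}.

Write $[h_0;h_1;h_2]$ for $h_0+2h_1\vep\cos a+2h_2\vep^2\cos2a$, up to a constant $\cO(\vep^2)$ and terms $\cO(\vep^3)$. These triples multiply like truncated power series. Normalize $\vep$ by $Y\coth\kpa=[*;1;y]$, and define $\Gamma$ by $\mathsf v^2=[1;*;-\Gamma]$.

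In the conformal variable, $X_u=\text{const}+\sD\coth(H\sD)Y$ and $\mathsf v^{-2}=X_u^2+Y_u^2$. To first order this gives $u=a-4\vep\sin a$, so passing from $a$ to $u$ replaces $h_2$ by $h_2+2h_1$. To second order, $X_u=[1;1;(1+\tau)(y+2)]$ in the variable $u$. Hence $\Gamma=2(1+\tau)y-3(1-\tau)$, and
\[
\mathsf v^2=[1;-2;-\Gamma],\qquad X'=[1;-1;\tfrac12(\tau-1-\Gamma)],\qquad\mathsf v^{-3}=[1;3;\tfrac32(\Gamma+5)].
\]
The curvature is $\tanh\kpa\,[0;-1;-4y-3]$, so Bernoulli's law gives $\Gamma=2(1+\tau B)y+2\tau B$. Therefore $2y=(3s+2B)/b$, and $\Gamma$ has the value stated in Section \ref{sec-prel}. The potential in $\cP$, multiplied by $\coth\kpa$, is then
\[
\Big[m-\f B3;\ s;\ \f s2\Big(\Gamma-\f{6-2\tau B}b\Big)\Big].
\]

Next, $u=a-4\vep\sin a-\vep^2\Gamma\sin2a+\cO(\vep^3)$. To leading order, the Fourier coefficients of $\exp(ilu)$ at $l\pm1$ and $l\pm2$ are thus $\mp2l\vep$ and $(2l^2\mp\f12l\Gamma)\vep^2$. It follows that the $(k+1,k)$ entry of $\cK^{-1}$ is $-2\vep(\coth k\kpa-\coth(k+1)\kpa)$. With $C_\pm=\coth(\xi\pm1)\kpa$, its $(\xi+1,\xi-1)$ entry is $\vep^2$ times
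\[
-\tfrac12\Gamma(C_--C_+)+2\big((\xi+1)C_++(\xi-1)C_--2\xi\coth\xi\kpa\big)=\varrho\,(4r-4-\Gamma)\tanh\kpa .
\]
Substitution in $\cM$ gives \eqref{entries}--\eqref{DW}.

\section{Relation with the index of \cite{SW}}\label{app-index}

Let $\tilde T=\beta\kpa^2/\alpha$, so that $(1+\tilde T)^{-1}=\alpha r_0=1-\tau B/3$. According to \cite[Appendix E]{SW}, the index is $\f18\kpa^3\cosh^2\kpa$ times
\[
\f{8r_0(\alpha+Se_*)^2}{\alpha(e_*^2-\alpha)}-2(1-\tau)^2(1+\tilde T)+\f{(1-\tau)(9-\tau)+\tilde T(3-\tau)(7-\tau)}{\tau-\tilde T(3-\tau)}+8\tau-\f{3\tau\tilde T}{1+\tilde T}.
\]
Since $2Sr_0=1-\tau$, the first two terms add up to $8r_0(e_*+S)^2/(e_*^2-\alpha)-8r_0$. The third equals $(3-\tau)^2/(\tau b)-4$, and the last equals $-\tau^2B$. This is \eqref{index}.

\end{document}
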